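\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\EX}{\text{-}\mathbf{EX}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\K}{{\mathscr K}}
\renewcommand{\P}{{\mathscr P}}
\newcommand{\Q}{{\mathscr Q}}
\newcommand{\Ss}{{\mathscr S}}
\newcommand{\V}{{\mathscr V}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{remark}
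\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the embedding theorem for lex colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and Lack proved that a small enriched category is $\Phi$-exact, for a
class of lex-weights $\Phi$, precisely when it has finite limits and
$\Phi$-lex-colimits and embeds fully in an enriched topos by a functor
preserving them. Their proof rests on a theorem of Borceux and Kelly about
intersections of localisations. We give a direct proof, in the same generality.
The topos is obtained by iterating one left exact Kan extension, and a large
$\Phi$ is handled by choosing one witness for each covering subobject of a
representable.
\end{abstract}

\maketitle

\section{Introduction}
Regular, Barr-exact, lextensive, coherent and adhesive categories each come with
an embedding theorem: a small category of the given kind can be realised as a
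full subcategory of a Grothendieck topos, closed under finite limits and under
the colimits named in its definition. Garner and Lack showed in~\cite{GL} that
there is a single result behind all of these. They attach to each class $\Phi$
of lex-weights a notion of \emph{$\Phi$-exact} category, enriched over a locally
finitely presentable base $\V$, and characterise the small $\Phi$-exact
categories by their embeddings into $\V$-toposes~\cite[Theorem~4.1]{GL}. This
theorem is their main tool for matching the abstract notion with the familiar
ones, and it has since been applied to two-dimensional exactness~\cite{BG} and
to flatness~\cite{Tendas}. Our aim is to give it a short proof, with no further
assumption on $\Phi$ or on $\V$.

The difficulty lies in one place. If $\C$ is small and $\Phi$-exact, then the
presheaves in a certain subcategory $\Phi_l\C$ of $[\C^\op,\V]$ have reflections
$\eta_\phi\colon\phi\to YL\phi$ into the representables, and $L$ preserves
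finite limits. The desired topos consists of the presheaves orthogonal to every
$\eta_\phi$. What has to be shown is that it is a localisation of
$[\C^\op,\V]$, that is, reflective by a finite-limit-preserving reflector.

When $\Phi_l\C$ is small, Garner and Lack do this by passing to presheaves on
$\Phi_l\C$, where they identify the category in question with the intersection
of two localisations. In general, they intersect again, over the individual
weights in $\Phi$. Both steps call on a theorem of Borceux and
Kelly~\cite{BK}, whose enriched form occupies the appendix of~\cite{GL}. It is
shown there that localisations of a locally presentable category are accessible,
that they form a small set, and that, when finite limits commute with filtered
colimits, their directed and binary intersections can be reached by the theory
of well-pointed endofunctors~\cite{KellyT}. We know of no other proof for
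general $\V$.

Two observations replace all of this. The first is that, when $\Phi_l\C$ is
small, the Kan extension
\[
  TF=\int^{\phi\in\Phi_l\C}[\C^\op,\V](\phi,F)\otimes YL\phi
\]
is left exact in $F$ and turns every map $\phi\to F$ into a map $YL\phi\to TF$.
Iterating $T$ therefore produces the reflector. The second is that a large
$\Phi_l\C$ can be cut down to a small subcategory beforehand: for each subobject
of a representable through which some $\eta_\phi$ factors, we keep one such
$\phi$. The proof thus builds one localisation, inside $[\C^\op,\V]$ itself. It
needs no theory of localisations in general, and never decomposes $\Phi$ into
its members.

Let us say where these ideas come from. The functor $T$ is a form of the plus
construction of~\cite{SGA4}, which Borceux and Quinteiro~\cite{BQ} carried over
to enriched sieves. The closest precedent for our use of it is the work of Anel
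and Leena Subramaniam~\cite{ALS}, who construct left exact localisations of
ordinary and higher toposes by transfinitely iterating the plus construction of
a ``lex modulator''. In the notation of~\cite[Proposition~7.3]{GL}, $T$ is the
composite $\Sigma_L\Pi_W$, and our iteration is a pared-down instance of those
in~\cite{KellyT,BK}. The principle that a localisation is controlled by a small
set of monomorphisms is found in~\cite{BK}. Our two uses of covering subobjects
correspond to the two conditions in Kock's definition of a postulated
colimit~\cite{Kock}, as employed for $\V=\mathbf{Set}$ in~\cite[\S6]{GL}.
Finally, the easy implications of the theorem are proved much as in~\cite{GL}.

The paper is arranged as follows. Section~\ref{sec:exact} gives the
definitions and two elementary lemmas. Section~\ref{sec:sheaves} makes the two
observations precise, and Section~\ref{sec:embedding} deduces the embedding
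theorem. Section~\ref{sec:relative} is a supplement, not needed for that
theorem, in which the same construction yields the relative completions
of~\cite[\S7]{GL}. No result of~\cite{GL} is assumed in the proofs.

\section{Small-exact and $\Phi$-exact categories}\label{sec:exact}
We fix a symmetric monoidal closed category $\V$ whose underlying category
$\V_0$ is locally finitely presentable, and whose finitely presentable objects
include the unit and are closed under tensor product. Categories, functors,
adjunctions, limits and colimits are enriched over $\V$, as in~\cite{KellyB};
monomorphisms, subobjects and presentability refer to underlying ordinary
categories. Subcategories are full and replete, and a category is \emph{small}
if its isomorphism classes form a small set.

Finite limits are those of~\cite{KellyS}. They are generated by the finite
conical limits and the cotensors $X^g$ by finitely presentable $g\in\V$, and a
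functor preserving them is called \emph{lex}. The closure of a small set of
objects under finite limits is small. If $\C$ is small, then finite limits
commute with filtered colimits in $[\C^\op,\V]$, and the underlying category of
$[\C^\op,\V]$ is locally finitely presentable~\cite{KellyS}. In particular, it
is well-powered, and each of its objects is $\kappa$-presentable for some small
regular cardinal $\kappa$~\cite{AR}.

We write $Y\colon\C\to\P\C$ for the Yoneda embedding into the category of small
presheaves, which is all of $[\C^\op,\V]$ when $\C$ is small. Limits and small
colimits in $\P\C$ are pointwise. The colimit of $F$ weighted by $\phi$ is
written $\phi\star F$. A functor $F\colon\C\to\D$ induces the cocontinuous
functor $\P F=(\thg)\star YF\colon\P\C\to\P\D$. We shall use the following
standard fact~\cite[Proposition~4.3 and Remark~6.6]{DL}.

\begin{Prop}\label{prop:DL}
If $\C$ is finitely complete, then so is $\P\C$. If $F\colon\C\to\D$ is a lex
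functor between finitely complete categories, then $\P F$ is lex.
\end{Prop}

Section~\ref{sec:sheaves} needs this only for small categories, where it
expresses the fact that lex functors into $\V$ are filtered colimits of
representables~\cite[\S6]{KellyS}.

A subcategory is \emph{lex-reflective} if its inclusion has a lex left adjoint,
and a \emph{$\V$-topos} is a category equivalent to a lex-reflective subcategory
of $\P\D$ for some small $\D$. A finitely complete $\E$ is \emph{small-exact} if
$Y\colon\E\to\P\E$ has a lex left adjoint. Such an adjoint must be
$(\thg)\star 1_\E$.

\begin{Lemma}\label{lem:topos}
If $\D$ is small or finitely complete, then every lex-reflective subcategory of
$\P\D$ is small-exact. In particular, every $\V$-topos is small-exact.
\end{Lemma}
\begin{proof}
Let $M=(\thg)\star1\colon\P\P\D\to\P\D$. Evaluation at $d\in\D$ preserves
colimits and is represented by $Yd$, so $(M\phi)(d)\cong\phi(Yd)$. As limits
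are pointwise, $M$ is lex. Now let $I\colon\E\to\P\D$ be an inclusion with lex
left adjoint $a$. Then $\phi\star1_\E\cong a(\phi\star I)\cong aM(\P I)\phi$,
which is lex in $\phi\in\P\E$ by Proposition~\ref{prop:DL}.
\end{proof}

A \emph{class of lex-weights} is a class $\Phi$, possibly large, of presheaves
$\phi\colon\K^\op\to\V$ on small, finitely complete categories $\K$. A
\emph{$\Phi$-lex-colimit} is a colimit $\phi\star D$ with $\phi\in\Phi$ and $D$
lex. A category is \emph{$\Phi$-lex-cocomplete} if it has finite limits and
$\Phi$-lex-colimits, and a functor is \emph{$\Phi$-lex-cocontinuous} if it
preserves both. For finitely complete $\C$, let $\Phi_l\C$ be the closure of the
representables in $\P\C$ under finite limits and $\Phi$-lex-colimits. Then $\C$
is \emph{$\Phi$-exact} if the restricted Yoneda embedding
$W\colon\C\to\Phi_l\C$ has a lex left adjoint.

To prove something about all objects of $\Phi_l\C$, it suffices to check that
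the objects for which it holds include the representables and are closed under
finite limits and $\Phi$-lex-colimits. We call this arguing \emph{by induction}.

\begin{Lemma}\label{lem:extend}
Let $\C$ be finitely complete, $\D$ be $\Phi$-exact, and $F\colon\C\to\D$ be
lex. Then $\phi\star F$ exists for every $\phi\in\Phi_l\C$, and
$(\thg)\star F\colon\Phi_l\C\to\D$ is $\Phi$-lex-cocontinuous.
\end{Lemma}
\begin{proof}
The functor $\P F$ is lex, cocontinuous and preserves representables. By
induction it restricts to a $\Phi$-lex-cocontinuous functor
$\Phi_l\C\to\Phi_l\D$. Compose this with the lex left adjoint $L$ of
$W\colon\D\to\Phi_l\D$. The composite is $\Phi$-lex-cocontinuous, and sends
$\phi$ to $L(\phi\star WF)\cong\phi\star F$.
\end{proof}

Each $\phi\colon\K^\op\to\V$ in $\Phi$ lies in $\Phi_l\K$, being the colimit
$\phi\star Y$. So the lemma shows in particular that $\Phi$-exact categories are
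$\Phi$-lex-cocomplete.

\begin{Rk}
Our definitions are the ones described in the introduction of~\cite{GL}. The
body of that paper defines $\Phi$-exactness by a list of equivalent conditions,
of which ours is one, and introduces $\Phi_l$ as the least full submonad of $\P$
containing $\Phi$. The two descriptions of $\Phi_l$ agree, for the following
reason. A family of subcategories $\Q\C\subseteq\P\C$, containing the
representables and closed under finite limits, is a full submonad just when
$\phi\star F\in\Q\D$ for all $\phi\in\Q\C$ and all lex $F\colon\C\to\Q\D$, the
colimit being taken in $\P\D$. Thus a full submonad containing $\Phi$ is closed
under $\Phi$-lex-colimits. Conversely, our closures form a full submonad by
induction, since $(\thg)\star F\cong M\circ\P F$ is lex and cocontinuous.
\end{Rk}

\section{Categories of sheaves}\label{sec:sheaves}
Throughout this section $\C$ is small and finitely complete. We call a
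subcategory $\A\subseteq\P\C$ \emph{admissible} if it contains the
representables, is closed under finite limits, and the restricted Yoneda
embedding $W\colon\C\to\A$ has a lex left adjoint $L$. Thus $\C$ is $\Phi$-exact
just when $\Phi_l\C$ is admissible. We write $\eta_\phi\colon\phi\to YL\phi$ for
the unit at $\phi\in\A$.

An \emph{$\A$-sheaf} is a presheaf $G$ for which
\[
  \P\C(\eta_\phi,G)\colon\P\C(YL\phi,G)\to\P\C(\phi,G)
\]
is invertible in $\V$ for all $\phi\in\A$. The $\A$-sheaves form a subcategory
$\Sh(\A)$ which is closed under limits and, since $L\dashv W$, contains the
representables. We shall show that it is lex-reflective, beginning with the
case where $\A$ is small.

\begin{Prop}\label{prop:small}
If $\A$ is small and admissible, then $\Sh(\A)$ is lex-reflective in $\P\C$.
\end{Prop}
\begin{proof}
Let $J\colon\A\to\P\C$ be the inclusion, and let $N\colon\P\C\to\P\A$ be given
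by $NF=\P\C(J\thg,F)$. Put
\[
  T=\P L\circ N\colon\P\C\to\P\C,\qquad\text{so that}\qquad TF=NF\star YL.
\]
This is lex, because $N$ preserves limits and $\P L$ is lex. As $\A$ contains
the representables, it is dense: $NF\star J\cong F$. Hence $\eta\colon J\to YL$
induces a natural transformation $\tau\colon1\to T$ with $\tau_F=NF\star\eta$.
It has three properties.
\begin{enumerate}
\item[(a)] \emph{If $G$ is an $\A$-sheaf, then $\P\C(\tau_F,G)$ is invertible
  for all $F$.} Indeed, this map is the $NF$-weighted limit of the invertible
  maps $\P\C(\eta_\phi,G)$.
\item[(b)] \emph{If $\phi\in\A$, then $T\phi\cong YL\phi$, and this identifies
  $\tau_\phi$ with $\eta_\phi$.} This is the Yoneda lemma, since
  $N\phi=\A(\thg,\phi)$.
\item[(c)] \emph{If $\phi\in\A$, then $T\tau_\phi=\tau_{T\phi}$.} By naturality
  these maps agree after composition with $\tau_\phi$. Their codomain $TT\phi$
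  is representable by (b), and so they are equal by (a).
\end{enumerate}

Choose a small regular cardinal $\kappa$ such that all objects of $\A$ are
$\kappa$-presentable in $\P\C$. Define a chain $(T_\alpha)_{\alpha\leqslant\kappa}$
of endofunctors by
\[
  T_0=1,\qquad T_{\alpha+1}=TT_\alpha,\qquad
  T_\lambda=\colim_{\alpha<\lambda}T_\alpha\quad(\lambda\text{ a limit}),
\]
with connecting maps $\tau T_\alpha\colon T_\alpha\to T_{\alpha+1}$. Let
$a=T_\kappa$, and let $\rho\colon1\to a$ be the composite of the chain. Since
finite limits commute with filtered colimits, $a$ is lex. By (a) and transfinite
induction, $\P\C(\rho_F,G)$ is invertible for each $\A$-sheaf $G$. It remains to
prove that each $aF$ is an $\A$-sheaf.

Let $\phi\in\A$. We first show that each map $\phi\to aF$ extends uniquely along
$\tau_\phi$. Such a map factors through some $f\colon\phi\to T_\alpha F$ with
$\alpha<\kappa$, and then $Tf\colon T\phi\to T_{\alpha+1}F$ provides an
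extension, because $Tf\circ\tau_\phi=\tau_{T_\alpha F}\circ f$. Since $T\phi$ and
$\phi$ are both $\kappa$-presentable, any two extensions come from maps
$h,k\colon T\phi\to T_\alpha F$ with $\alpha<\kappa$ and
$h\tau_\phi=k\tau_\phi$. Using naturality and (c), we get
\[
  \tau_{T_\alpha F}\circ h=Th\circ\tau_{T\phi}=T(h\tau_\phi)
  =T(k\tau_\phi)=Tk\circ\tau_{T\phi}=\tau_{T_\alpha F}\circ k,
\]
so the two extensions coincide.

For finitely presentable $g\in\V$, the same applies to $(aF)^g\cong a(F^g)$.
This says that $\V_0(g,\thg)$ sends $\P\C(\tau_\phi,aF)$ to a bijection. Such
$g$ form a strong generator, so $\P\C(\tau_\phi,aF)$ is invertible. By (b), $aF$
is an $\A$-sheaf.
\end{proof}

We now remove the size restriction. Note that a subcategory $\B$ of an
admissible $\A$ is itself admissible as soon as it contains the representables
and is closed under finite limits, since $L$ can be restricted to it.

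\begin{Prop}\label{prop:large}
Every admissible $\A$ has a small admissible subcategory $\B$ with
$\Sh(\B)=\Sh(\A)$.
\end{Prop}
\begin{proof}
Call a monomorphism $m\colon S\rightarrowtail Yc$ in $\P\C$ a \emph{cover} if
some map $f\colon\chi\to Yc$ in $\A$ with $Lf$ invertible factors through it, and
call such an $f$ a \emph{witness} for $m$. Since $Lf$ is invertible, $f$ is
$\eta_\chi$ followed by an isomorphism. As $\C$ is small and $\P\C$ is
well-powered, there is only a small set of covers up to isomorphism. Choose a
witness for each, and let $\B$ be the closure under finite limits of the
representables and the domains of the chosen witnesses. Then $\B\subseteq\A$ is
small and admissible, and:
\begin{equation}\tag{$\ast$}
  \text{\emph{a cover whose domain is a $\B$-sheaf is invertible.}}
\end{equation}
Indeed, let $m\colon S\rightarrowtail Yc$ be such a cover, with chosen witness
$f=ms$. Since $S$ is a $\B$-sheaf, $s=tf$ for some $t\colon Yc\to S$. Then
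$mtf=f$, and so $mt=1$ because $Yc$ is a $\B$-sheaf. Thus the monomorphism $m$
is a split epimorphism.

Let $a$ be the lex reflector onto $\Sh(\B)$ given by
Proposition~\ref{prop:small}, with unit $\rho$. Fix $\phi\in\A$. As $YL\phi$ is
a $\B$-sheaf, $\eta_\phi$ factors as
\[
  \phi\xrightarrow{\ \rho_\phi\ }a\phi\xrightarrow{\ m\ }YL\phi .
\]
It suffices to show that $m$ is monic. For then it is a cover, witnessed by
$\eta_\phi$, and so invertible by $(\ast)$. Hence $\P\C(\eta_\phi,G)$, like
$\P\C(\rho_\phi,G)$, is invertible for every $\B$-sheaf $G$. This gives
$\Sh(\B)\subseteq\Sh(\A)$, and the other inclusion is trivial.

Let $u,v\colon\psi\rightrightarrows\phi$ be the kernel pair of $\eta_\phi$. It
lies in $\A$, and $Lu=Lv$ since $L\eta_\phi$ is invertible. Because $a$ is lex,
$(au,av)$ is the kernel pair of $m$, so we need only prove that
$\rho_\phi u=\rho_\phi v$. This can be tested on maps $g\to\psi(c)$ with $c\in\C$
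and $g$ finitely presentable, or equivalently on maps $x\colon Yc\to\psi^g$.
Given such an $x$, form the equalisers
\[
  e\colon\chi\to Yc\ \text{ of }\ u^gx,\ v^gx
  \qquad\text{and}\qquad
  n\colon S\to Yc\ \text{ of }\ (\rho_\phi u)^gx,\ (\rho_\phi v)^gx .
\]
The map $e$ lies in $\A$ and factors through $n$. Moreover $Le$ is invertible,
since $L$ is lex and $Lu=Lv$. So $n$ is a cover. Its domain is a $\B$-sheaf,
being an equaliser of maps between the $\B$-sheaves $Yc$ and $(a\phi)^g$. By
$(\ast)$ it is invertible, and so $(\rho_\phi u)^gx=(\rho_\phi v)^gx$ as
required.
\end{proof}

\begin{Cor}\label{cor:sheaves}
If $\A$ is admissible, then $\Sh(\A)$ is a $\V$-topos, and the restricted Yoneda
embedding $V\colon\C\to\Sh(\A)$ is fully faithful and lex. If $\phi\star YD$ lies
in $\A$, where $D\colon\K\to\C$ and $\phi\colon\K^\op\to\V$ with $\K$ small, then
$\phi\star D$ exists in $\C$ and is preserved by $V$.
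\end{Cor}
\begin{proof}
The two propositions give a lex reflector $a\colon\P\C\to\Sh(\A)$, and $V$ is
fully faithful and lex because $Y$ is. By the definition of sheaf, $\eta$
exhibits $VL$ as the restriction of $a$ to $\A$. Now the colimiting cocone of
$\phi\star YD$ lies in $\A$. The left adjoint $L$ sends it to a colimiting cocone
for $\phi\star D$ in $\C$. The image of that cocone under $V$ is isomorphic to
the image of the original one under $a$, and so is colimiting too.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}
We can now prove~\cite[Theorem~4.1]{GL}.

\begin{Thm}\label{thm:embedding}
Let $\Phi$ be a class of lex-weights and let $\C$ be $\Phi$-lex-cocomplete.
Consider the following conditions:
\begin{enumerate}
\item there is a fully faithful $\Phi$-lex-cocontinuous functor from $\C$ to a
  $\V$-topos;
\item there is such a functor from $\C$ to a small-exact category;
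\item there is such a functor from $\C$ to a $\Phi$-exact category;
\item $\C$ is $\Phi$-exact.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $\C$ is small, all four
are equivalent.
\end{Thm}
\begin{proof}
Lemma~\ref{lem:topos} gives $(1)\Rightarrow(2)$. For $(2)\Rightarrow(3)$, observe
that a lex left adjoint to $Y\colon\E\to\P\E$ restricts to one for
$W\colon\E\to\Phi_l\E$.

For $(3)\Rightarrow(4)$, let $J\colon\C\to\E$ be as in (3). Its replete image is
closed in $\E$ under finite limits and $\Phi$-lex-colimits. By
Lemma~\ref{lem:extend}, the functor $(\thg)\star J\colon\Phi_l\C\to\E$ is
$\Phi$-lex-cocontinuous. It sends the representables into that image, and hence
by induction sends all of $\Phi_l\C$ there. It is therefore isomorphic to $JL$
for a lex functor $L\colon\Phi_l\C\to\C$. Finally $L\dashv W$, because
\[
  \C(L\phi,c)\cong\E(\phi\star J,Jc)\cong\P\C\bigl(\phi,\E(J\thg,Jc)\bigr)
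  \cong\Phi_l\C(\phi,Wc).
\]

For $(4)\Rightarrow(1)$, let $\C$ be small and $\Phi$-exact, so that $\Phi_l\C$
is admissible. It contains $\phi\star YD$ whenever $\phi\in\Phi$ and $D$ is lex.
By Corollary~\ref{cor:sheaves}, $V\colon\C\to\Sh(\Phi_l\C)$ is then a fully
faithful $\Phi$-lex-cocontinuous functor into a $\V$-topos.
\end{proof}

\section{Relative completions}\label{sec:relative}
The Borceux--Kelly theorem is also used in~\cite{GL} to construct the free
$\Psi$-exact category on a small $\Phi$-exact one. We end by deriving this from
Corollary~\ref{cor:sheaves} as well.

Let $\C$ be small and $\Phi$-exact, and put $\P_\Phi\C=\Sh(\Phi_l\C)$. This
agrees with the notation of~\cite{GL}, where $\P_\Phi\C$ consists of the
presheaves sending $\phi\star D$ to a limit whenever $\K$ is small,
$\phi\in\Phi_l\K$ and $D\colon\K\to\C$ is lex. Indeed, that condition is the
sheaf condition at $(\P D)\phi\in\Phi_l\C$, and $D$ may be the identity. A
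\emph{$\Phi$-exact functor} is a $\Phi$-lex-cocontinuous functor between
$\Phi$-exact categories, and $\Phi\EX(\C,\D)$ is the category of such functors
and natural transformations. We start with the main step
of~\cite[Theorem~7.5]{GL}, proved as it is there.

\begin{Lemma}\label{lem:free}
Let $\E$ be small-exact and $F\colon\C\to\E$ be $\Phi$-exact. Then each
$\E(F\thg,e)$ lies in $\P_\Phi\C$, and $(\thg)\star F\colon\P_\Phi\C\to\E$ is a
lex left adjoint to $e\mapsto\E(F\thg,e)$.
\end{Lemma}
\begin{proof}
On $\P\C$, the functor $(\thg)\star F$ is left adjoint to $e\mapsto\E(F\thg,e)$.
It is lex, being the composite of $\P F$ and $(\thg)\star1_\E$. The maps
$\eta_\phi\star F\colon\phi\star F\to FL\phi$ form a transformation between
$\Phi$-lex-cocontinuous functors on $\Phi_l\C$. They are invertible at
representables, and so everywhere by induction. Hence each $\E(F\thg,e)$ is a
sheaf, and the adjunction restricts.
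\end{proof}

Write $\Phi\leqslant\Psi$ if all $\Psi$-exact categories and functors are
$\Phi$-exact. In that case, let $\Psi_\Phi\C$ be the closure of the
representables in $\P_\Phi\C$ under finite limits and $\Psi$-lex-colimits. It is
$\Psi$-exact by Theorem~\ref{thm:embedding}. The embedding
$Z\colon\C\to\Psi_\Phi\C$ is $\Phi$-exact, since $V$ is. The following
is~\cite[Theorem~7.7]{GL}.

\begin{Thm}
If $\Phi\leqslant\Psi$ and $\C$ is small and $\Phi$-exact, then for every
$\Psi$-exact $\D$, restriction along $Z$ is an equivalence
$\Psi\EX(\Psi_\Phi\C,\D)\to\Phi\EX(\C,\D)$.
\end{Thm}
\begin{proof}
It suffices to show that, for each $\Phi$-exact $F\colon\C\to\D$, the pointwise
extension $\Lan_ZF=(\thg)\star F$ exists and is $\Psi$-exact. For then $\Lan_Z$
is left adjoint to restriction. The unit is invertible because $Z$ is fully
faithful, and the counit is invertible at representables and hence everywhere by
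induction.

By a \emph{stage} we mean a small subcategory $I\colon\Ss\to\D$ which contains
the image of $F$ and is closed under finite limits. Every small set of objects
of $\D$ lies in a stage. By Lemma~\ref{lem:extend}, the subcategory
\[
  \A_\Ss=\{\,\phi\in\Psi_l\Ss\mid\phi\star I\in\Ss\,\}
\]
is admissible, with left adjoint $(\thg)\star I$. Moreover $\Psi_l\Ss$ is closed
in $\P\Ss$ under $\Phi$-lex-colimits, since its inclusion is $\Psi$-exact by
Theorem~\ref{thm:embedding}, and so $\Phi$-exact. Corollary~\ref{cor:sheaves}
thus gives a fully faithful lex functor $U\colon\Ss\to\Sh(\A_\Ss)$ preserving
each $\Phi$- or $\Psi$-lex-colimit of $\D$ whose diagram and vertex lie in
$\Ss$. In particular $UF$ is $\Phi$-exact. By Lemma~\ref{lem:free},
\[
  G_\Ss=(\thg)\star UF\colon\P_\Phi\C\to\Sh(\A_\Ss)
\]
is a lex left adjoint. For $d\in\Ss$, its right adjoint sends $Ud$ to
$Rd=\D(F\thg,d)$. As every $d$ lies in a stage, $R$ is a limit-preserving
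functor $\D\to\P_\Phi\C$.

Call $X\in\P_\Phi\C$ \emph{good} if there is a map $X\to Rd$ whose transpose
$G_\Ss X\to Ud$ is invertible for all large enough stages, meaning all those
containing some fixed small set of objects. Given $e\in\D$, a large enough stage
containing $e$ then yields
\[
  \D(d,e)\cong\Sh(\A_\Ss)(G_\Ss X,Ue)\cong\P_\Phi\C(X,Re).
\]
So $X\to Rd$ exhibits $d$ as $X\star F$, and $G=(\thg)\star F$ is defined on the
good objects, with unit $X\to RGX$.

Representables are good. If $X=\{\psi,H\}$ is a finite limit of good objects,
put $d=\{\psi,GH\}$. The units induce a map $X\to\{\psi,RGH\}\cong Rd$, whose
transpose at a large enough stage is
\[
  G_\Ss X\cong\{\psi,G_\Ss H\}\cong\{\psi,UGH\}\cong Ud.
\]
So $X$ is good and $G$ preserves the limit. If $X=\psi\star H$ is a
$\Psi$-lex-colimit of good objects, then $GH$ is lex by what was just shown, and
so $d=\psi\star GH$ exists. The units and the colimiting cocone of $d$ induce a
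map $X\to Rd$, whose transpose at a large enough stage is
\[
  G_\Ss X\cong\psi\star G_\Ss H\cong\psi\star UGH\cong Ud.
\]
So $X$ is good and $G$ preserves the colimit. Thus all objects of $\Psi_\Phi\C$
are good, and $G$ restricts to a $\Psi$-exact functor on $\Psi_\Phi\C$, as
required.
\end{proof}

\end{document}
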